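\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\inv}[1]{\langle #1\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bV}{\mathbf V}

\begin{document}

\title{The multiplicities of conformally invariant trilinear forms for all principal series and all irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=Spin_0(1,n)$, $n\geq 3$. We compute the dimension of the space of $G$-invariant trilinear forms on $V_1\times V_2\times V_3$, where each $V_i$ is either an arbitrary irreducible admissible representation or an arbitrary (vector valued, possibly reducible) principal series. No parameter is excluded. The proof rests on a K\"unneth formula for the $(\mathfrak g,K)$-cohomology of $V_1\otimes V_2\otimes V_3$ below the top degree.
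\medskip

Soit $G=Spin_0(1,n)$, $n\geq 3$. Nous calculons la dimension de l'espace des formes trilin\'eaires $G$-invariantes sur $V_1\times V_2\times V_3$, o\`u chaque $V_i$ est une repr\'esentation admissible irr\'eductible ou une s\'erie principale quelconque. Aucun param\`etre n'est exclu. La preuve repose sur une formule de K\"unneth pour la $(\mathfrak g,K)$-cohomologie en degr\'e non maximal.
\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification : 22E45, 22E41, 43A85}

\section*{Introduction}

Let $G=Spin_0(1,n)$ act conformally on the sphere $S$ of dimension $n-1$. Clerc and \O rsted \cite{co} constructed a meromorphic family of invariant trilinear forms on three spherical principal series. In \cite{c0}, Clerc obtained singular forms as residues of this family at generic points of three families of planes. The fourth family was treated in \cite{bc}. The spherical case was completed, for $n\geq4$, in \cite{c1,c2}, where the multiplicity is shown to be $1$, $2$ or $3$. The problem of the forms on the irreducible subquotients is raised in the introduction of \cite{c2} and left open there.

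Less is known for other representations. The multiplicities are finite \cite{ko}. For principal series induced from representations $\sigma_1,\sigma_2,\sigma_3$ of $Spin(n-1)$, the number $\dim(\sigma_1\otimes\sigma_2\otimes\sigma_3)^{Spin(n-2)}$ appears in Deitmar's work \cite{d}, as an upper bound under conditions on the parameters and as the exact value for unitary parameters. The case $n=3$ was studied by Oksak \cite{o} and Loke \cite{lo}.

In this paper we determine the multiplicity $m(V_1,V_2,V_3)$ of invariant trilinear forms whenever each $V_i$ is \emph{any irreducible representation or any principal series}, for every $n\geq 3$. Discrete series, their limits and finite dimensional representations are included. The formul\ae\ (Theorems \ref{fd} and \ref{main}, made explicit in Theorems \ref{irr} and \ref{ps}) involve only invariants of finite dimensional representations. They contain the multiplicities found in \cite{c1,c2} and give those of all the irreducible subquotients. We describe the forms themselves only in the range of Proposition \ref{generic}; bases at the remaining parameters, which \cite{c2} provides in the spherical case, are not constructed here.

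Section 1 collects the facts we need about representations of $G$. In section 2, trilinear forms are related to homogeneous distributions, which gives the vector valued version of the singular forms of \cite{c0}. Section 3 contains the K\"unneth formula. It reduces the problem, when no $V_i$ contains a finite dimensional representation, to an Euler characteristic, which is computed in section 4. The idea of reaching a multiplicity through an Euler characteristic is Prasad's (\cite{p2}; see \cite{wz} for real groups). Section 5 treats a finite dimensional factor by means of the projective functors of \cite{bg}. The results are assembled in section 6.

\section{The representation-theoretic context}

Let $n\geq 3$, $d=n-1$, $\rho=d/2$, $\ell=\lfloor d/2\rfloor$ and $\mathbb N=\{0,1,\dots\}$. Let $K=Spin(n)$ and write $S=G/P$, with $P=MAN$ and $M=Spin(d)$. Let $M'=Spin(d-1)$ be the stabilizer in $M$ of a unit vector $e\in\mathbb R^d\simeq\mathfrak n$, and let $H_0\in\mathfrak a$ satisfy $\ad H_0=1$ on $\mathfrak n$. For a virtual finite dimensional representation $X$ of a group $B$, put $\inv{X}_B=\dim X^B$; tensor signs are omitted inside these brackets. The symbol $\iv{\cdot}$ is $1$ if the enclosed statement holds and $0$ otherwise.

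Representations of $G$ are smooth admissible Fr\'echet representations of moderate growth and finite length. Their category is equivalent to that of Harish-Chandra modules \cite{w}. Tensor products are completed, and are exact since the spaces are nuclear. We write $V^f$ for the largest finite dimensional subrepresentation of $V$. For $\bV=(V_1,V_2,V_3)$, we let $m(\bV)$ be the dimension of the space of continuous invariant trilinear forms on $V_1\times V_2\times V_3$.

For $\sigma\in\widehat M$, identified with its highest weight, and $\lambda\in\mathbb C$, the \emph{principal series} $I(\sigma,\lambda)$ is the space of smooth sections of the bundle on $S$ whose fibre at the base point is $\sigma$, with $H_0$ acting by $\rho+\lambda$. Thus $I(1,\lambda)$ is the representation $\pi_\lambda$ of \cite{c0}. The infinitesimal character of $I(\sigma,\lambda)$ is $(\lambda,\sigma+\rho_M)$, and its contragredient is $I(\sigma^*,-\lambda)$. It has the same composition factors as $I(\sigma^w,-\lambda)$, where $w$ represents the nontrivial element of the restricted Weyl group and centralizes $M'$.

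We call a representation \emph{regular} if it has the infinitesimal character of an irreducible finite dimensional representation $F$. Write $H^j(X)=H^j(\mathfrak g,K;X)$ and
\[
R^jV=\bigoplus_F F\otimes H^j(F^*\otimes V),\qquad P_V(t)=\sum_j (R^jV)\,t^j,
\]
where $F$ runs over the irreducible finite dimensional representations. The following facts are classical (see \cite{hi,col,bw}, and \cite{ks} for a recent account).

\begin{proposition}\label{class}
$i)$ A non regular principal series is irreducible, unless $n$ is even, $\lambda=0$ and $\sigma$ does not factor through $SO(d)$. In that case it is the sum of two inequivalent limits of discrete series $D_x^\pm$, where $x=(\sigma+\rho_M,0)$. All non regular irreducible representations arise in this way, and the only coincidences come from $I(\sigma,\lambda)\simeq I(\sigma^w,-\lambda)$.
\smallskip

$ii)$ Let $F$ have infinitesimal character $x=(x_0,\dots,x_\ell)$, taken dominant. The irreducible representations with this infinitesimal character are $L_p$, $0\leq p<n/2$, with $L_0=F$, and, for $n$ even, two discrete series $D_x^\pm$. For $n$ even put $L_{n/2}=D_x^+\oplus D_x^-$. The principal series with this infinitesimal character are, up to isomorphism, $I_0,\dots,I_d$. For $p<d/2$,
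\[I_p=I(\sigma_p,-x_p),\qquad I_{d-p}=I(\sigma_p^w,x_p),\]
where $\sigma_p+\rho_M$ is $x$ with $x_p$ deleted, up to the sign of the last coordinate. The socle of $I_p$ is $L_p$, with quotient $L_{p+1}$, and the socle of $I_{d-p}$ is $L_{p+1}$, with quotient $L_p$. For $d$ even, $I_{d/2}=L_{d/2}$ is obtained by deleting $x_\ell$.
\smallskip

$iii)$ $P_{I_p}=(t^p+t^{p+1})F$, $P_{L_p}=(t^p+t^{n-p})F$, and $P_{D_x^\pm}=t^{n/2}F$ for the discrete series. For a non regular irreducible $V$, $P_V=0$.
\end{proposition}

We say that $I_p$ is \emph{of type} $p$. A principal series is called \emph{dominant} if $\Re\lambda\geq0$ and it is not of type $d/2$. For three representations having infinitesimal characters, set
\[
c=\inv{F_1F_2F_3}_G
\]
if each $V_i$ is regular, with the infinitesimal character of $F_i$, and $c=0$ otherwise.

We shall use translation functors \cite{hu,kn}. Those between regular infinitesimal characters are equivalences which preserve the labels above; $V^\circ$ denotes the translate of $V$ with the infinitesimal character of $\mathbb C$. By a \emph{translation to a wall} we mean the translation $T$ from $x$ to a dominant integral weight $x'$ lying on exactly one wall. It kills $F$. For $u$ in the Weyl group, it sends the principal series of parameter $(\lambda,\sigma+\rho_M)=ux$ to the one of parameter $ux'$, or to $0$ if $ux'$ is singular for $M$. The same rule holds for generalized Verma modules. In particular, \emph{$TI_p$ is always semisimple}.

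Let $\cQ$ be the class of the representations $E\otimes Y$, with $E$ finite dimensional and $Y$ a non regular principal series.

\begin{lemma}\label{embed}
Let $\mathcal A$ be either $\cQ$ or the class of dominant principal series. Then $R^0$ and $R^1$ vanish on $\mathcal A$, and every infinite dimensional irreducible representation embeds in a member of $\mathcal A$. On $\cQ$, all the $R^j$ vanish.
\end{lemma}

\begin{proof}
The vanishing follows from Proposition \ref{class}, as a regular dominant principal series has type $p>d/2\geq1$. The embeddings are clear in the non regular case, and $L_p\subset I_{n-p}$, which is dominant for $1\le p\le n/2$.

For these $p$, let $T$ be the translation to the wall $x_{p-1}=x_p$ (to the wall $x_\ell=0$ if $p=n/2$). Then $TI_{p-1}\neq0$. Also $TL_{p-1}=0$, because $L_{p-1}$ is either $F$ or a quotient of $I_{p-2}$, which $T$ kills. Hence $TL_p\neq0$. For $p=n/2$, both $TD_x^\pm$ are nonzero, as an outer automorphism exchanges them. So each of the irreducible representations $L$ in question has a nonzero map $E\otimes L\to Y$, and $L\subset E^*\otimes Y$.
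\end{proof}

\section{Trilinear forms and homogeneous distributions}

Put $H^j(\bV)=H^j(V_1\otimes V_2\otimes V_3)$. As $\dim G/K=n$, Poincar\'e duality identifies $H^{n-i}(X)$ with $H_i(\mathfrak g,K;X)$, and in particular $H^n(X)=X/\mathfrak gX$. If this space is finite dimensional, $\mathfrak gX$ is closed by the open mapping theorem. Hence $m(\bV)=\dim H^n(\bV)$ as soon as the right hand side is finite. Recall also Wigner's lemma: for irreducible $V,V'$, the cohomology of $V\otimes V'$ is zero unless their infinitesimal characters are contragredient.

Let $\cS(X)$ denote the space of Schwartz sections of one of our bundles over a $G$-stable Nash submanifold $X$ of $S^2$ or $S^3$ (Cartesian powers). We use two results from \cite{cs}.
\smallskip

(a) (Borel's lemma) If $Z$ is a closed submanifold of $X$, then $\cS(X)/\cS(X\setminus Z)$ is complete for the filtration by the order of vanishing along $Z$. The $k$-th graded piece is the space of Schwartz sections over $Z$ of the bundle twisted by the $k$-th symmetric power of the conormal bundle. By successive approximation, if all the graded pieces from some index on are acyclic, so is the corresponding step of the filtration.
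\smallskip

(b) (Shapiro's lemma) If $X=G\times_{MA}X_0$, then $H^{n-i}(\cS(X))$ is the $i$-th homology of the two-term complex $H_0:\cS(X_0)^M\to\cS(X_0)^M$.
\smallskip

Let $V_i=I(\sigma_i,\lambda_i)$ and $\alpha_i=\lambda_j+\lambda_k-\lambda_i$, where $\{i,j,k\}=\{1,2,3\}$. By Frobenius reciprocity, an invariant trilinear form is a $P$-equivariant bilinear map from $V_1\times V_2$ to a twist of $\sigma_3^*$. Identify the complement of the base point with $N\simeq\mathbb R^d$. On Schwartz functions, this map is
\begin{equation}\label{kernel}
(\varphi_1,\varphi_2)\longmapsto\iint u(y_1-y_2)\big(\varphi_1(y_1)\otimes\varphi_2(y_2)\big)\,dy_1\,dy_2,
\end{equation}
where $u$ is an $M$-equivariant distribution on $\mathbb R^d$, homogeneous of degree $\alpha_3-\rho$, with values in the dual of $U=\sigma_1^w\otimes\sigma_2^w\otimes\sigma_3$.

\begin{proposition}\label{generic}
Assume that none of $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2+\alpha_3$ belongs to $-\rho-\mathbb N$. Then $H^j(\bV)=0$ for $j<n$, and $\dim H^n(\bV)=\inv{\sigma_1\sigma_2\sigma_3}_{M'}$. Every distribution $u$ as above comes from a unique invariant trilinear form.
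\end{proposition}

The assumption holds when $0\leq\Re\lambda_1,\Re\lambda_2\leq\Re\lambda_3$. So, after a permutation, the proposition applies whenever all $\Re\lambda_i\geq0$.

\begin{proof}
Let $\Omega=\{(y_1,y_2,y_3)\,;\ y_3\neq y_1,\ y_3\neq y_2\}$. Its complement in $S^3$ consists of three orbits.

Along the diagonal, the graded pieces in (a) are filtered by principal series $I(\tau,\nu)$ with $\nu\in 2\rho+\lambda_1+\lambda_2+\lambda_3+\mathbb N$. By assumption $\nu\notin\rho-\mathbb N$. So they do not have the infinitesimal character of $\mathbb C$, and they are acyclic. The orbit $\{y_2=y_3\neq y_1\}$ is $G/MA$, and $H_0$ acts on the fibre of the $k$-th piece by $\rho+\alpha_1+k\neq0$. This piece is acyclic by (b). The third orbit is similar. Hence $H^*(\bV)=H^*(\cS(\Omega))$.

Now $\Omega=G\times_{MA}\mathbb R^d$, and (b) leads to the operator
\[\mathcal E_s=\textstyle\sum_i y_i\partial_i+s\quad\text{on }(\cS(\mathbb R^d)\otimes U)^M,\qquad s=\rho+\alpha_3 .\]
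The Fourier transform changes $\mathcal E_s$ into $-\mathcal E_{d-s}$, so we may assume $s\notin-\mathbb N$. Then $\mathcal E_s$ is bijective on formal power series, and $\mathbb R^d$ can be replaced by $\mathbb R^d\setminus\{0\}$. There $\mathcal E_s$ is injective, and $\varphi\mapsto\int_0^\infty\varphi(re)r^{s-1}dr$ identifies its cokernel with $U^{M'}$. This gives the cohomology. Finally, the distributions $u$ form the dual of the cokernel of $\mathcal E_s$, and $u$ determines the trilinear form on $\Omega$. The last assertion follows.
\end{proof}

\noindent{\bf Remark.} There is no condition on $\alpha_3$ alone. For $\alpha_3=-\rho-k$, every $M$-equivariant homogeneous differential operator of order $k$ with constant coefficients, applied to the Dirac measure, thus gives a singular invariant form. The forms $\mathcal T_k$ of \cite{c0} correspond to the powers of the Laplacian.

\begin{proposition}\label{two}
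If $\Re\lambda_1,\Re\lambda_2\geq0$, then $H^j(V_1\otimes V_2)=0$ for $j\leq n-2$, and the groups of degrees $n-1$ and $n$ have the same finite dimension.
\end{proposition}

\begin{proof}
These properties are stable under extensions. They hold for the open orbit $G/MA$ by (b). Along the diagonal, the $k$-th graded piece is filtered by principal series $I(\tau,\rho+\lambda_1+\lambda_2+k)$. Such a representation is acyclic, unless $k=0$ and it is $I(1,\rho)$, which is of type $d$.
\end{proof}

\section{A K\"unneth formula}

Let $C^*(X)$ be the standard complex computing $H^*(X)$. The complex of $G$-modules $\widetilde C(V)=\bigoplus_FF\otimes C^*(F^*\otimes V)$ is an exact functor of $V$, with cohomology $R^*V$. Exterior product of cochains, followed by contraction with an invariant tensor of $F_1\otimes F_2\otimes F_3$, defines a natural morphism of complexes
\[
\kappa:\big(\widetilde C(V_1)\otimes\widetilde C(V_2)\otimes\widetilde C(V_3)\big)^G\longrightarrow C^*(V_1\otimes V_2\otimes V_3).
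\]
The cohomology of its source is
\[
\cK^j(\bV)=\bigoplus_{j_1+j_2+j_3=j}\cK^{j_1,j_2,j_3},\qquad \cK^{j_1,j_2,j_3}=(R^{j_1}V_1\otimes R^{j_2}V_2\otimes R^{j_3}V_3)^G .
\]
Let $\cC^j(\bV)$ be the cohomology of the cone of $\kappa$. It is a cohomological functor in each variable, and there is an exact sequence
\begin{equation}\label{cone}
\cdots\to\cK^j\xrightarrow{\ \kappa^j\ }H^j\to\cC^j\to\cK^{j+1}\xrightarrow{\ \kappa^{j+1}\ }H^{j+1}\to\cdots
\end{equation}
If $V_1,V_2$ are finite dimensional, $\kappa$ maps $\cK^{0,0,j}$ isomorphically onto $H^j$, and the other nonzero components have $j_1=n$ or $j_2=n$. So
\begin{equation}\label{ffv}
\cC^j(\bV)=\ker\kappa^{j+1}\simeq\cK^{j+1}/\cK^{0,0,j+1}\qquad(V_1,V_2\text{ finite dimensional}).
\end{equation}

\begin{theorem}\label{kunneth}
For any three representations, $\cC^j(\bV)=0$ for $j\leq n-2$. If $V_1^f=V_2^f=V_3^f=0$, then also $\cC^{n-1}(\bV)=0$, so that $\kappa^j$ is an isomorphism for all $j<n$. In all cases the spaces $H^j(\bV)$ are finite dimensional.
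\end{theorem}

\begin{proof}
The argument uses the following lemma several times.

\begin{lemma}\label{devissage}
Let $\mathcal A$ be one of the two classes of Lemma \ref{embed}, and let $(\Psi^j)$ be a cohomological functor, zero for $j\ll0$.

$i)$ If the $\Psi^j$, $j\leq n-2$, vanish on $\mathcal A$ and on finite dimensional representations, they vanish identically.

$ii)$ If moreover $\Psi^{n-1}$ vanishes on $\mathcal A$, then $\Psi^{n-1}(V)=0$ whenever $V^f=0$.
\end{lemma}

\begin{proof}
For $i)$, use induction on $j$. It suffices to treat an infinite dimensional irreducible $L$. Embed it in $Q\in\mathcal A$ and use the exact sequence $\Psi^{j-1}(Q/L)\to\Psi^j(L)\to\Psi^j(Q)$.

For $ii)$, note that $\Psi^{n-1}$ is left exact by $i)$. Let $L\subset V$ be irreducible, and let $X\subset V$ be the inverse image of $(V/L)^f$. An embedding $L\to Q\in\mathcal A$ extends to $X$, because $\mathrm{Ext}^1_{\mathfrak g,K}(X/L,Q)=0$ by the vanishing of $R^1Q$. The kernel of the extension meets $L$ trivially, so it is finite dimensional, hence zero. Thus $\Psi^{n-1}(X)=0$. As $(V/X)^f=0$, we conclude by induction on the length.
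\end{proof}

Let $Q=E\otimes Y\in\cQ$. A composition factor of $E\otimes V$ is either regular or a direct summand of a dominant principal series. So Wigner's lemma and Proposition \ref{two} give
\begin{equation}\label{qv}
H^j(Q\otimes V)=0\qquad\text{for all }V\text{ and }j\leq n-2 .
\end{equation}
Let $Y_1,Y_2$ be non regular principal series. By \eqref{qv} and Proposition \ref{generic}, both parts of the lemma apply to $H^j(Y_1\otimes Y_2\otimes\,\cdot\,)$ and the class of dominant principal series. The class $\cQ$ is stable under tensoring with finite dimensional representations, and $Q^f=0$ for $Q\in\cQ$. Hence
\begin{equation}\label{qqq}
\cC^j(Q_1,Q_2,Q_3)=H^j(Q_1,Q_2,Q_3)=0\qquad\text{for }Q_i\in\cQ,\ j\leq n-1 .
\end{equation}
By \eqref{ffv}, \eqref{qv} and \eqref{qqq}, $\cC^j(\bV)=0$ for $j\leq n-2$ when each $V_i$ is finite dimensional or in $\cQ$. Apply part $i)$ of the lemma, with $\mathcal A=\cQ$, to the three variables in turn. This proves the first assertion. Starting from \eqref{qqq}, three applications of part $ii)$ prove the second.

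The proof of part $i)$ works equally, in all degrees, with ``finite dimensional'' in place of ``zero''. So, for the last assertion, we may assume that each $V_i$ is dominant or finite dimensional. Three dominant factors are covered by Proposition \ref{generic}. Otherwise, absorb a finite dimensional factor into another one and repeat the reduction. It ends with Proposition \ref{two} or Proposition \ref{class}.
\end{proof}

Define
\begin{equation}\label{gamma}
\chi(\bV)=\sum_j(-1)^{n-j}\dim H^j(\bV),\qquad
\gamma(\bV)=\sum_{j<n}(-1)^{n-1-j}\dim\cK^j(\bV).
\end{equation}
The number $\gamma(\bV)$ is the coefficient of $t^d$ in $\inv{P_{V_1}P_{V_2}P_{V_3}}_G/(1+t)$, so it is read off from Proposition \ref{class}. By Theorem \ref{kunneth},
\begin{equation}\label{excess}
\mathrm{ex}(\bV):=m(\bV)-\chi(\bV)-\gamma(\bV)=\dim\coker\kappa^{n-1},
\end{equation}
and $\mathrm{ex}(\bV)=0$ if all the $V_i^f$ are zero.

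\section{The Euler characteristic}

The function $\chi$ is a symmetric trilinear form on the Grothendieck group $\mathcal G$, taken with rational coefficients. For $n$ even, put $\delta_x=D_x^+-D_x^-$. Here $x_0>\dots>x_\ell\geq0$, the $x_i$ are all in $\mathbb Z$ or all in $\frac12+\mathbb Z$, and $x_\ell=0$ for the limits. By Proposition \ref{class},
\[\mathcal G=\mathcal R\oplus\mathcal P\oplus\mathcal D,\]
where the three summands have as bases the irreducible finite dimensional representations, the classes of dominant principal series, and the $\delta_x$ (with $\mathcal D=0$ for $n$ odd). Factors from the ring $\mathcal R$ can be moved from one argument of $\chi$ to another.

Attach to $x$ the intervals $J_i=(|x_i|,x_{i-1})$, $1\leq i\leq\ell$, and, for $n$ even, $J_{\ell+1}=[0,x_\ell)$. For $1\leq p\leq n/2$, let $W_p$ be the sum of the irreducible representations of $M'$ whose infinitesimal character $z$ has coordinates in $x_0+\frac12+\mathbb Z$, with one $|z_i|$ in each interval other than $J_p$. (For $n=3$, $W_1$ is the character by which $M'=\{\pm1\}$ acts on $F$.) For $n$ even, write $W_{n/2}=W_x^++W_x^-$ according to the sign of the last coordinate of $z$. Such modules also describe the restriction of unitary representations to $P$ \cite{loy}. For $n$ even, let $\bar x=(x_0,\dots,x_{\ell-1},-x_\ell)$, and let $\tau_x\in\widehat K$ have infinitesimal character $x$.

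Define four linear maps on $\mathcal G$ by
\[
f(F)=F,\quad W(I(\sigma,\lambda))=\sigma|_{M'},\quad \omega(\delta_x)=W_x^+-W_x^-,\quad \tau(\delta_x)=\tau_x+\tau_{\bar x},
\]
on $\mathcal R,\mathcal P,\mathcal D,\mathcal D$ respectively, each being zero on the two other summands. The classical branching rule reads $\sigma_p|_{M'}=W_p+W_{p+1}$ for $p<d/2$, with $W_0=0$, and $\sigma_{d/2}|_{M'}=W_{d/2}$. Hence
\[W(L_p)=W_p,\qquad f(L_p)=(-1)^pF,\]
and $W(I(\sigma,\lambda))=\sigma|_{M'}$ for every principal series. The values on $D_x^\pm$ follow from $2D_x^\pm=L_{n/2}\pm\delta_x$, or $2D_x^\pm=I(\sigma,0)\pm\delta_x$ for a limit.

\begin{theorem}\label{euler}
For any three representations,
\begin{align*}
\chi(\bV)={}&\inv{W(V_1)W(V_2)W(V_3)}_{M'}+\big(1+(-1)^n\big)\inv{f(V_1)f(V_2)f(V_3)}_G\\
&+\sum_{k=1}^3\Big((-1)^{n/2}\inv{\tau(V_i)\tau(V_j)f(V_k)}_K-\inv{\omega(V_i)\omega(V_j)W(V_k)}_{M'}\Big),
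\end{align*}
where $\{i,j,k\}=\{1,2,3\}$ and the second line is absent for $n$ odd.
\end{theorem}

\begin{proof}
Consider first arguments in $\mathcal R\oplus\mathcal P$. For three dominant principal series, use Proposition \ref{generic}. The class of $F\otimes I$ is a sum of principal series with $\Re\lambda\geq0$, so $\chi(F,I,I')=0$ by Proposition \ref{two}. The cases with two or three finite dimensional arguments follow from Proposition \ref{class} $iii)$.

Now let $n$ be even. Conjugation by a reflection of $S$ acts by $1$ on $\mathcal R\oplus\mathcal P$ and by $-1$ on $\mathcal D$, and it preserves $\chi$. So only $\chi(\delta_x,\delta_y,X)$, with $X\in\mathcal R\oplus\mathcal P$, remains to be computed. Let $E_x\in\mathcal R$ have restriction $\frac12(\tau_x+\tau_{\bar x})$ to $K$. These elements exist and form a basis of $\mathcal R$, because the Weyl group of $G$ is generated by that of $K$ and one sign change. Let $x^0=(\ell,\dots,1,0)$, $\delta=\delta_{x^0}$ and $\omega_0=\omega(\delta)$.

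\begin{lemma}
$\delta_x=E_x\,\delta$ and $\omega(\delta_x)=E_x|_{M'}\,\omega_0$.
\end{lemma}

\begin{proof}
Let $N_x(\theta)=\det(\cos x_i\theta_j)_{0\leq i,j\leq\ell}$. By Weyl's formula, $E_x$ has character $N_x/N_{x^0}$ on the maximal torus of $K$. By Harish-Chandra's formula \cite{kn}, the character of $\delta_x$ on this torus is $N_x$ times a nonzero function independent of $x$. In particular an element of $\mathcal D$ is determined by its character there. As $E_x\delta\in\mathcal D$, the first identity follows.

The character of $\omega(\delta_x)$ is $\sum_z\det(\sin z_i\theta_j)_{1\leq i,j\leq\ell}$, summed over $z_i\in J_i$, times a function independent of $x$. Now
\[2\sin(\theta/2)\sum_{z_i\in J_i}\sin z_i\theta=\cos x_i\theta-\cos x_{i-1}\theta .\]
So this character is $N_x(0,\theta_1,\dots,\theta_\ell)$ times a function independent of $x$. This is the second identity.
\end{proof}

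For $n$ even, $\mathcal P$ is spanned by all the principal series. It is therefore an $\mathcal R$-module, on which $W$ is $\mathcal R$-linear. By the lemma, it suffices to prove that
\begin{equation}\label{twoids}
\chi(\delta,\delta,I(\sigma,\lambda))=-\inv{\omega_0\,\omega_0\,\sigma}_{M'},\qquad \chi(\delta,\delta,E)=4(-1)^{n/2}\inv{E}_K
\end{equation}
for $\Re\lambda\geq0$ and $E\in\mathcal R$.

Let $\Sigma$ be the spin representation of $M$. Its restriction to $M'$ is the sum of the two half-spin representations, whose difference is $\omega_0$, and $I(\Sigma,0)=D^+_{x^0}\oplus D^-_{x^0}$. Let $\iota$ be the involution equal to $\pm1$ on $D_{x^0}^\pm$. On $L^2(\mathbb R^d,\Sigma)$ it commutes with $P$, so it is an $M$-equivariant Fourier multiplier $\iota(\xi)$, homogeneous of degree $0$. As $\iota\neq\pm1$, the operator $\iota(e)$ is $1$ on one half-spin space and $-1$ on the other. An element of $M$ sending $e$ to $-e$ exchanges these spaces, so $\iota(-e)=-\iota(e)$.

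By Proposition \ref{generic}, $\chi(\delta,\delta,I(\sigma,\lambda))$ is the trace of $\iota\otimes\iota\otimes1$ on the space of invariant forms on $I(\Sigma,0)\times I(\Sigma,0)\times I(\sigma,\lambda)$. The Fourier transform $\hat u$ of the kernel in \eqref{kernel} is homogeneous of degree $\lambda-\rho$, whose real part exceeds $-d$. So $\hat u$ is a function, and $u\mapsto\hat u(e)$ identifies the space of forms with $(U^*)^{M'}$. Testing on functions with Fourier transform compactly supported away from $0$ shows that the involution acts there by the transpose of $\iota(-e)\otimes\iota(e)\otimes1$. This gives the first identity in \eqref{twoids}.

For $x\neq x^0$, Wigner's lemma gives $\chi(\delta,\delta,E_x)=\chi(\delta_x,\delta,\mathbb C)=0$. Hence $\chi(\delta,\delta,E)=\beta\inv E_K$ for a constant $\beta$. Take $x_\ell>0$ and $L=L_{n/2}$. We know that $\chi(L,L,\mathbb C)=2=m(L,L,\mathbb C)$, and that $H^j(L\otimes L)=0$ for $j\leq n-2$ by Theorem \ref{kunneth}. Thus $H^{n-1}(L\otimes L)=0$ as well. The contragredient of $D^+_x$ is $D^+_x$ if $n/2$ is even and $D^-_x$ if $n/2$ is odd. Therefore
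\begin{equation}\label{dd}
\chi(\delta_x,\delta_x,\mathbb C)=2(-1)^{n/2}\qquad(x_\ell>0).
\end{equation}
As $\inv{E_xE_x}_K=\frac12$, we get $\beta=4(-1)^{n/2}$.
\end{proof}

\section{Verma modules and the case of a finite dimensional factor}

Fix an irreducible finite dimensional $F$, and let $F[\nu]$ be the $\nu$-eigenspace of $H_0$ in $F$, which is a representation of $M$. For $I=I(\sigma,\lambda)$ and $I'=I(\sigma',\lambda')$, put
\[
a=\inv{F[\lambda-\lambda']\,\sigma^w\sigma'}_M,\qquad b=\inv{F[-\lambda-\lambda']\,\sigma\,\sigma'}_M .
\]
Put $\eta=0$ if $\lambda$ is congruent modulo $\mathbb Z$ to the coordinates of the highest weight $\sigma$, and $\eta=1$ otherwise. Let $\mu_F$ be the bilinear form on $\mathcal G$ which is zero when one argument is in $\mathcal R$, makes $\mathcal P$ and $\mathcal D$ orthogonal, and satisfies
\begin{align}
\mu_F(I,I')&=a+\eta b-c\,\iv{I,I'\text{ have the same type}}\qquad(I,I'\text{ dominant}),\label{mu1}\\
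\mu_F(\delta_x,\delta_y)&=(-1)^{n/2}\Big(\tfrac12\inv{\tau(\delta_x)\tau(\delta_y)F}_K-c\Big).\label{mu2}
\end{align}
Here $c$ refers to $F$ and the two arguments.

For regular $V,V'$, let $h(V,V')=m(\mathbb C,V^\circ,V'^\circ)$. This number is given by Proposition \ref{class}. If $V$ is irreducible, it is the multiplicity of the contragredient of $V^\circ$ in the cosocle of $V'^\circ$; note that each $L_p^\circ$ is self-dual. A nonzero map $I_p^\circ\to I_{d-q}^\circ$ is either an isomorphism or a map from the cosocle to the socle, whence
\begin{equation}\label{h}
h(I_p,I_q)=\iv{p+q=d}+\iv{p+q=d-1}+\iv{p=q\neq d/2}.
\end{equation}

\begin{theorem}\label{fd}
If each of $V,V'$ is irreducible or a principal series, then
\[m(F,V,V')=\mu_F(V,V')+c\,h(V,V').\]
\end{theorem}

\begin{proof}
Put $\mu(V,V')=m(F,V,V')-c\,h(V,V')$.
\smallskip

\emph{Step 1. $\mu$ depends only on the composition factors.} Suppose that $V'$ is regular. Consider the functor $F\otimes\,\cdot\,$, from the generalized infinitesimal character of $V$ to that of the contragredient of $V'$. By \cite{bg} (see also \cite[Ch.~10]{hu}), it is a finite sum of indecomposable projective functors $\theta$. Such functors are determined by their value on the dominant Verma module, which for each $\theta$ is an indecomposable projective of a regular block of category $\mathcal O$. That projective is either the dominant Verma module, or is doubled by some wall-crossing functor. Hence each $\theta$ is either the translation equivalence, or satisfies $\theta\oplus\theta\simeq T^*T\theta$, where $T$ is a translation to a wall and $T^*$ is its adjoint. Functors of the second kind kill finite dimensional representations, so the equivalence occurs exactly $c$ times. By adjunction, for $\phi=m$ and for $\phi=\chi$,
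\begin{equation}\label{bg}
\phi(F,V,V')=c\,\phi(\mathbb C,V^\circ,V'^\circ)+\frac12\sum_s\phi(\mathbb C,X_s,T_sV').
\end{equation}
Here $s$ indexes the functors of the second kind, $T_s$ is a translation to a wall, and $X_s$ is a direct summand of some $E\otimes V$, with $E$ finite dimensional.

Since $T_sV'$ is semisimple, $\mu(V,V')$ is the sum of the $\mu(V,L)$ over the composition factors $L$ of $V'$, and a finite dimensional $L$ contributes $0$. This is also true for $V'$ non regular, since $V'$ is then semisimple. By symmetry, $\mu$ comes from a bilinear form on $\mathcal G$ whose kernel contains $\mathcal R$. Conjugation by a reflection shows that $\mathcal P$ and $\mathcal D$ are orthogonal for it. It remains to check \eqref{mu1} and \eqref{mu2}.
\smallskip

\emph{Step 2. Proof of \eqref{mu1}.} Let $\cV(\sigma,\lambda)$ be the generalized Verma module induced from the $\mathfrak p$-module $\sigma$, with $H_0$ acting by $\lambda-\rho$. These modules form a basis of the Grothendieck group of the parabolic category $\mathcal O^{\mathfrak p}$. Write $(X:\cV)$ for the coefficient of $\cV$ in the class of $X$. Let $\cJ V$ be the span of the eigenvectors of $H_0$ in the continuous dual of $V$ which are killed by a power of $\mathfrak n$. It is a submodule of the Jacquet module \cite[Ch.~4]{w}, so it belongs to $\mathcal O^{\mathfrak p}$. We have $\cJ(F\otimes V)=F^*\otimes\cJ V$, so $\cJ$ commutes with translations. With $\cV'=\cV(\sigma',\lambda')$, Frobenius reciprocity gives
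\[m(F,V,I')=\dim\Hom_{\mathfrak g}(\cV',F^*\otimes\cJ V).\]

Suppose that $I'$ is non regular. Then the only other generalized Verma module which can lie in the block of $\cV'$ is $\cV(\sigma'^w,-\lambda')$. Indeed, if the weight $(\lambda',\sigma'+\rho_M)$ is integral, it is singular, and $|\lambda'|$ is its repeated (or, for $n$ even, vanishing) coordinate. If it is not integral, its integral Weyl group is that of $M$, extended by the sign change of $\lambda'$ when $n$ is even and $2\lambda'\in\mathbb Z$. So for $\Re\lambda'\geq0$ the highest weight of $\cV'$ is maximal in its block, and
\begin{equation}\label{coef}
m(F,V,I')=(F^*\otimes\cJ V:\cV')\qquad(I'\text{ dominant, non regular})
\end{equation}
for every representation $V$.

For $I=I(\sigma,\lambda)$, put $\cV_+=\cV(\sigma^{*w},\lambda)$ and $\cV_-=\cV(\sigma^*,-\lambda)$. The tensor identity gives
\begin{equation}\label{ab}
(F^*\otimes\cV_+:\cV')=a,\qquad (F^*\otimes\cV_-:\cV')=b .
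\end{equation}

\begin{lemma}\label{jac}
For $I$ dominant, the class of $\cJ I$ is $\cV_++\eta\cV_-$, plus, if $I$ is regular, a multiple of a finite dimensional module.
\end{lemma}

\begin{proof}
Let first $I$ be non regular. A nonzero map $\cV(\sigma'',\lambda'')\to\cJ I$ gives a nonzero invariant pairing of $I$ with $I(\sigma'',\lambda'')$. So $\cJ I$ lies in the blocks of $\cV_+$ and $\cV_-$. If these blocks are distinct, then $\eta=1$ and $I$ is irreducible. Each of $\cV_\pm$ is then alone in its block, and has coefficient $\dim\mathrm{End}(I)=1$.

If the blocks coincide, $\lambda$ is real, and $(\lambda,\sigma)$ is congruent to $(0,\sigma_0)$ modulo the weights of $G$. Here $\sigma_0$ is trivial if $\eta=0$, while if $\eta=1$ then $n$ is even and $\sigma_0=\Sigma$. For $\lambda=0$ we have $\cV_+=\cV_-$, and the coefficient is $\dim\mathrm{End}(I)=1+\eta$, as required. For $\lambda>0$, the class of $\cJ I$ is $\cV_++\eta'\cV_-$ for some integer $\eta'$. Take $I'=I(\sigma_0,0)$, so that $a=b$. Replace $F$ for a moment by the representation of extremal weight $(-\lambda,\xi)$, where $\xi$ is a highest weight of $(\sigma\otimes\sigma_0)^*$; then $b\neq0$. Computing $m(F,I,I')$ by \eqref{coef} in both orders gives $(1+\eta')b=(1+\eta)b$. Hence $\eta'=\eta$.

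Now let $I$ be regular. Translation does not change $\eta$. By the first part, the class $\cJ I-\cV_+-\eta\cV_-$ is killed by all translations to walls. Such a translation sends the simple modules it does not kill to distinct simple modules, and only the finite dimensional one is killed by all of them \cite[Ch.~7]{hu}. The lemma follows.
\end{proof}

For $I'$ non regular, \eqref{mu1} follows from \eqref{coef}, \eqref{ab} and the lemma. For $I'$ regular and dominant, apply $\cJ$ to the decomposition of $F\otimes I$ in Step 1. Tensoring with $E$ and with $E^*$ are adjoint for the pairing in which the generalized Verma modules are orthonormal. Hence
\[
(F^*\otimes\cJ I:\cV')=c\,(\cJ I^\circ:\cV'^\circ)+\frac12\sum_s(\cJ X_s:T_s\cV').
\]
Each $T_sI'$ is zero, or dominant and non regular. So the last term is $\mu(I,I')$, by \eqref{coef} and \eqref{bg}. Now insert the lemma. The finite dimensional module contributes equally to the first two terms and cancels. What remains is \eqref{mu1}.
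\smallskip

\emph{Step 3. Proof of \eqref{mu2}.} Let $I$ be a dominant principal series containing $D_x^\pm$; it has $\eta=1$. Let $I'=I(\sigma',0)=D_z^+\oplus D_z^-$, and let $E$ be irreducible and finite dimensional. For $(E,I,I')$ we have $a=b$. The component $\widetilde X$ of $E\otimes I$ of generalized infinitesimal character $z$ is filtered by $b$ copies of $I'$, so it has length $2b$. Its cosocle has length $m(E,I,I')=2b$, by Step 2. Hence $\widetilde X$ is semisimple, and so is the corresponding component of $E\otimes D_x^\pm$.

For a semisimple $X$ of infinitesimal character $z$,
\begin{equation}\label{half}
m(\mathbb C,X,D_z^+)-m(\mathbb C,X,D_z^-)=\tfrac12\chi(\mathbb C,X,\delta_z),
\end{equation}
since both sides equal $\pm(-1)^{n/2}$ for $X=D_z^\pm$, by Theorem \ref{euler}. If $y_\ell=0$, this gives $\mu(\delta_x,\delta_y)=\frac12\chi(F,\delta_x,\delta_y)$. If $y_\ell>0$, use \eqref{bg} for both $m$ and $\chi$. The class $T_s\delta_y$ lies in $\mathcal D$, so it is zero or a multiple of some $\delta_z$ with $z_\ell=0$. By \eqref{half} and \eqref{dd},
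\[\mu(\delta_x,\delta_y)=\tfrac12\big(\chi(F,\delta_x,\delta_y)-2(-1)^{n/2}c\big).\]
In both cases, Theorem \ref{euler} gives \eqref{mu2}.
\end{proof}

\section{The multiplicities}

Theorem \ref{fd} settles the triples with a finite dimensional member. With Theorem \ref{euler} and \eqref{gamma}, it gives the number $\mathrm{ex}=m-\chi-\gamma$ for such triples. Let $\bV^{(i)}$ be the triple $\bV$ with $V_i$ replaced by $V_i^f$.

\begin{theorem}\label{main}
Let each of $V_1,V_2,V_3$ be an infinite dimensional irreducible representation or a principal series. Then
\[
m(\bV)=\chi(\bV)+\gamma(\bV)+\sum_{i=1}^3\mathrm{ex}(\bV^{(i)})-\inv{V_1^fV_2^fV_3^f}_G .
\]
\end{theorem}

\begin{proof}
Put $E_i=V_i^f$, which is zero unless $V_i$ is a principal series of type $0$. Put $U_i=V_i/E_i$, so that $R^0U_i=0$, and $c_0=\inv{E_1E_2E_3}_G$. Write $\Phi=\cC^{n-1}$ and $Z=\ker\kappa^n$. By \eqref{cone} and \eqref{excess}, $Z$ is the image of $\Phi$ in $\cK^n$, and
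\begin{equation}\label{phiz}
\mathrm{ex}=\dim\Phi-\dim Z .
\end{equation}

We compute $\Phi$ first. The cone of $\kappa$ for $\bV$ has a filtration whose successive quotients are the sums of the cones for the triples with $0$, $1$, $2$ and $3$ entries $U_i$, the other entries being $E_i$. None of them has cohomology in degree $\leq n-2$. By \eqref{ffv} and Theorem \ref{kunneth},
\begin{gather*}
\dim\Phi(E_1,E_2,E_3)=2c_0,\qquad\cC^n(E_1,E_2,E_3)=0,\qquad\Phi(U_1,U_2,U_3)=0,\\
\Phi(E_1,E_2,U_3)=0,\qquad\cC^n(E_1,E_2,U_3)=\cK^{n+1}(E_1,E_2,U_3)=\cK^{0,n,1}\oplus\cK^{n,0,1},
\end{gather*}
and similarly after permutations. We get an exact sequence
\[0\to\Phi(E_1,E_2,E_3)\to\Phi(\bV)\to\ker\partial\to0,\]
where $\partial$ is the connecting map from the sum of the three spaces of the form $\Phi(E_1,U_2,U_3)$ to the sum of the three spaces of the form $\cC^n(E_1,E_2,U_3)$.

Let $\partial_i$ be the restriction of $\partial$ to the summand with entry $E_i$. By naturality, $\partial_1$ is, up to sign, the map $\Phi(E_1,U_2,U_3)\to\cK^n(E_1,U_2,U_3)$ followed by the connecting maps of $\cK$ in the second and third variables. All the components of $\cK^n(E_1,U_2,U_3)$ have first degree $0$, and these connecting maps preserve the first degree. In general, $\partial_i$ takes its values in the two components whose $i$-th degree is $0$. The three images are thus independent, and $\ker\partial=\bigoplus_i\ker\partial_i$. Compare with the same sequence for $\bV^{(i)}$, whose last term is $\ker\partial_i$. It follows that $\Phi(\bV)$ is spanned by the images of the $\Phi(\bV^{(i)})$, and
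\begin{equation}\label{phi}
\dim\Phi(\bV)=\sum_i\dim\Phi(\bV^{(i)})-4c_0 .
\end{equation}
Consequently $Z(\bV)$ is spanned by the images of the $Z(\bV^{(i)})$.

Suppose $c_0\neq0$. Then all the $V_i$ are of type $0$, and $\cK^n(\bV^{(1)})=\cK^{n,0,0}$ has dimension $c_0$. This space comes from $(E_1,E_2,E_3)$, where it has the same image under $\kappa$ as $\cK^{0,n,0}$. As $R^nV_2=0$, it is therefore equal to $Z(\bV^{(1)})$. As $R^nV_1=0$, it maps to zero in $\cK^n(\bV)$. So $\dim Z(\bV^{(i)})=c_0$ and $Z(\bV)=0$. The theorem follows from \eqref{phiz} and \eqref{phi}.

Suppose $c_0=0$. Then $\cK^n(\bV^{(i)})$ is the sum of the components of $\cK^n(\bV)$ whose $i$-th degree is $0$. We must show that the sum of the $Z(\bV^{(i)})$ is direct. This is clear unless, up to a permutation, $\cK^{0,0,n}(\bV)\neq0$. In that case $V_1,V_2$ are of type $0$, $V_3$ is of type $d$, and $Z(\bV^{(3)})=0$. Moreover $Z(\bV^{(1)})\cap Z(\bV^{(2)})$ is contained in the kernel of
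\[\cK^{0,0,n}=H^n(E_1\otimes E_2\otimes V_3)\longrightarrow H^n(E_1\otimes V_2\otimes V_3).\]
Let $V_3^\vee$ be the contragredient of $V_3$, which is of type $0$. Decompose the functor $E_1\otimes\,\cdot\,$ as in Step 1 of section 5. Then $E_1\otimes V_2$ has a direct summand $(V_3^\vee)^{\oplus c}$, whose socle is the component of $E_1\otimes E_2$ with that infinitesimal character. So every invariant form on $E_1\otimes E_2\otimes V_3$ extends to $E_1\otimes V_2\otimes V_3$, by means of the duality pairing. The kernel is zero, and we conclude again by \eqref{phiz} and \eqref{phi}.
\end{proof}

We now write out the two main cases. Terms with a factor $c$ are omitted when one of the representations is not regular.

\begin{theorem}\label{irr}
Let $V_1,V_2,V_3$ be irreducible and infinite dimensional. If they are regular, let $V_i\subset L_{p_i}$ with $p_1\leq p_2\leq p_3$, put $s=p_1+p_2+p_3$, and let $\nu$ be the number of discrete series among them. Then
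\[
m(\bV)=\chi(\bV)-(-1)^s\,2^{-\nu}c\,\Big(\iv{p_3>p_1+p_2}+(-1)^n\iv{s<n}\Big),
\]
with $\chi$ given by Theorem \ref{euler}. If no $V_i$ is a discrete series or a limit of discrete series, which is automatic for $n$ odd, this reads
\[
m(\bV)=\inv{W(V_1)W(V_2)W(V_3)}_{M'}+(-1)^s c\,\Big(\iv{p_3\leq p_1+p_2}+(-1)^n\iv{s\geq n}\Big).
\]
\end{theorem}

\begin{proof}
Here $m=\chi+\gamma$, and $\inv{P_{V_1}P_{V_2}P_{V_3}}_G=2^{-\nu}c\prod_i(t^{p_i}+t^{n-p_i})$. The only exponents which can be smaller than $n$ are $s$ and $n+p_1+p_2-p_3$. This gives the first formula. For the second, use $f(L_p)=(-1)^pF$ in Theorem \ref{euler}.
\end{proof}

\begin{theorem}\label{ps}
Let $V_i=I(\sigma_i,\lambda_i)$ be arbitrary principal series, and let $p_i$ be the type of $V_i$ when it is regular. Then
\begin{align*}
m(\bV)={}&\inv{\sigma_1\sigma_2\sigma_3}_{M'}+c\binom{2}{d-p_1-p_2-p_3}-c\,\iv{p_1=p_2=p_3=0}\\
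&+\sum_{i\,:\,V_i\text{ of type }0}\Big(\mu_{V_i^f}(V_j,V_k)+c\,\iv{p_j=p_k\neq d/2}\Big),
\end{align*}
where $\{i,j,k\}=\{1,2,3\}$ and $\binom2q=0$ for $q\notin\{0,1,2\}$.
\end{theorem}

\begin{proof}
The first two terms are $\chi(\bV)$ and $\gamma(\bV)$. If $V_i$ is of type $0$, then $\chi(\bV^{(i)})=0$ and $\gamma(\bV^{(i)})=c\,\iv{p_j+p_k\in\{d-1,d\}}$. By Theorem \ref{fd} and \eqref{h}, the $i$-th term of the sum is $\mathrm{ex}(\bV^{(i)})$. Apply Theorem \ref{main}.
\end{proof}

To illustrate these results, return to the spherical series $\pi_\lambda$, with $n\geq4$. The regular ones are $\pi_{-\rho-l}$, of type $0$, and $\pi_{\rho+l}$, of type $d$, for $l\in\mathbb N$. Their composition factors are the space $\mathcal H_l$ of harmonic polynomials of degree $l$ on $\mathbb R^{1,n}$ and $\Pi_l=\pi_{-\rho-l}/\mathcal H_l$. For three such representations, $c=1$ if
\begin{equation}\label{triangle}
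l_1+l_2+l_3\text{ is even and }|l_1-l_2|\leq l_3\leq l_1+l_2,
\end{equation}
and $c=0$ otherwise. When $c=1$, Theorem \ref{ps} gives $m=1,2,2,3$ according as $0,1,2,3$ of the $\lambda_i$ are negative. For all other parameters, $m-1$ is the number of indices $i$ such that, for some $l\in\mathbb N$, $\lambda_i=-\rho-l$ and one of $\lambda_j\pm\lambda_k$ belongs to $\{-l,-l+2,\dots,l\}$. These are the multiplicities of \cite{c1,c2}.

For the subquotients, $\Pi_l$ is an $L_1$, and $W(\Pi_l)$ is the trivial representation of $M'$. By Theorem \ref{irr}, three infinite dimensional irreducible constituents of spherical principal series carry exactly one invariant trilinear form up to a scalar, with a single exception: there is none on $\Pi_{l_1}\times\Pi_{l_2}\times\Pi_{l_3}$ when \eqref{triangle} holds. Thus
\[
m(\Pi_{l_1},\Pi_{l_2},\Pi_{l_3})+m(\mathcal H_{l_1},\mathcal H_{l_2},\mathcal H_{l_3})=1,
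\]
an alternative of the same shape as Prasad's dichotomy for $GL_2$ \cite{p1}.

\end{document}
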